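\documentclass[11pt]{article}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Remark}[Theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\WW}{\mathrm{WW}}
\newcommand{\SREL}{\mathbf{SREL}}
\newcommand{\SLREL}{\mathbf{SLREL}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\Yb}{\overline{Y}}
\newcommand{\pr}{\mathrm{pr}}

\title{Critical Spans and Nonlinear Canonical Relations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Li-Bland and Weinstein identified the morphisms in the Wehrheim--Woodward category of linear canonical relations with pairs $(L,k)$, where $L$ is a relation and $k$ a nonnegative integer. We classify the morphisms in the category $\WW(\SREL)$ built from all smooth canonical relations between symplectic manifolds, with no hypothesis of cleanness or compactness. A morphism is determined by its space of trajectories, equipped with its ideal of equations $I$, together with an action form taken modulo $d(I^2)$. The data which occur are exactly those given locally by generating families. We call them \emph{critical spans}; they compose by fibre product. For clean compositions the manifold of trajectories, with its endpoint map, is already a complete invariant. For singular ones the action cannot be omitted.
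\end{abstract}

\section{Introduction}

Canonical relations are the classical counterparts of the operators of quantum mechanics, and a quantization ought to respect their composition. The familiar obstacle is that the composition of two smooth relations need not be smooth. Wehrheim and Woodward~\cite{WW} therefore passed to the category generated by the canonical relations, in which a composition is carried out only when it is transversal and embedded. Following Li-Bland and Weinstein~\cite{LW}, we call such a composition \emph{congenial} and denote the category by $\WW(\SREL)$. As with any object given by generators and relations, one then has to decide when two words are equal.

For linear relations the answer is known. It is shown in~\cite{LW} that a morphism of the linear category $\WW(\SLREL)$ is the same thing as a linear canonical relation together with a nonnegative integer, its excess. Weinstein has since treated linear isotropic and coisotropic relations~\cite{Wiso} and linear relations between $G$-spaces~\cite{WG}. Much less has been known for manifolds. Every morphism is represented by a word of length two~\cite{Wnote}, and the set of trajectories of a word is an invariant~\cite[Section~6]{LW}. The classification was left open in~\cite{LW} even for the endomorphisms of a point, which are represented by pairs of Lagrangian submanifolds, and it was suggested there that the intersection of the pair is probably not a complete invariant. The introduction of~\cite{Wiso} notes that the equivalence relation is not understood even for pairs meeting transversally in two points.

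In this paper we give the classification for all symplectic manifolds and all morphisms. Let $f_1,\dots,f_r$ be canonical relations, with $f_j$ going to $X_{j-1}$ from $X_j$. Their trajectories are the points of $X_0\times\dots\times X_r$ with $(x_{j-1},x_j)\in f_j$ for every $j$, and these conditions generate an ideal $I$ of smooth functions. Near $f_j$, the form $\omega_{j-1}-\omega_j$ has a primitive which vanishes at the points of $f_j$. The sum $\theta$ of these primitives has coefficients in $I$, satisfies $d\theta=\omega_0-\omega_r$, and is well defined modulo $d(I^2)$. We call it the \emph{action form}.

Our main result, Theorem~\ref{thm-main}, has two halves. First, \emph{two words are equal in $\WW(\SREL)$ if and only if there is an isomorphism between their spaces of trajectories, over $X_0\times X_r$, which respects the ideals and the action forms modulo $d(I^2)$}. Second, \emph{a space with such data comes from a word if and only if it is locally the fibre-critical locus of a smooth function}, the function being allowed to be arbitrarily degenerate. Thus $\WW(\SREL)$ is isomorphic to an explicit category of spans, in which composition is fibre product and action forms add.

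For clean compositions the action carries no information, and the classification is by manifolds of trajectories. The excess of~\cite{LW} becomes the dimension of the fibres of the endpoint map, and a transversal pair of Lagrangian submanifolds is classified by its number of intersection points. On the other hand, we exhibit a continuum of distinct endomorphisms of a point with the same intersection and the same ideal, confirming the suggestion in~\cite{LW}.

Several of the ingredients have a history. When $X_0$ and $X_r$ are points, our invariant is the smooth version of Joyce's d-critical structure~\cite{Joyce}, which in the algebraic setting is carried by Lagrangian intersections~\cite{BBJ}; the use of closed forms in $I\Omega^1$ modulo $d(I^2)$ is taken from~\cite[Theorem~2.1(c)]{Joyce}. The germ of a Lagrangian pair at an isolated intersection point was classified in terms of function germs by Golubitsky and Guillemin~\cite{GG} in the tangential case, and by Offen~\cite{Offen} in general. The comparison of functions which differ by an element of the square of the Jacobian ideal goes back to Tougeron~\cite{Tougeron} and to H\"ormander's equivalence theorem for phase functions~\cite{Hormander}. What we need is a version of these local results which is relative to a symplectic manifold and holds along the whole of a singular, possibly noncompact intersection. We obtain it by reducing the problem to an affine condition on a quadratic Hamiltonian, whose local solutions can be averaged. Categories of derived Lagrangian correspondences have also been constructed~\cite{AB,Haugseng}, on the basis of~\cite{PTVV}, but we will not need any derived geometry.

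We begin by representing each morphism by the germ of a single Lagrangian submanifold along a coisotropic one. After defining spans and the trajectory functor, we prove that this germ is determined, up to stabilization, by its span. The same uniqueness theorem then allows us to glue local models, which gives existence. The last two sections contain examples and a discussion of questions which we do not settle, among them the nonlinear analogue of the topology in~\cite{LW}.

\section{Canonical relations and their models}

Manifolds are smooth, Hausdorff, second countable, and without boundary. They may be empty, and they have constant dimension unless we say otherwise. Submanifolds are embedded, and ``closed'' means closed as a subset. We write $\one$ for the point and $\Yb$ for $Y$ with the opposite symplectic form.

A \emph{canonical relation} $X\leftarrow Y$ is a closed Lagrangian submanifold of $X\times\Yb$. Its transpose is denoted by a superscript $t$. A pair $X\xleftarrow{f}Y\xleftarrow{g}W$ is \emph{congenial} if $f\times g$ is transversal to $X\times\Delta_Y\times W$ and the intersection projects to $X\times W$ by a proper embedding. In that case $fg$ is a canonical relation. The category $\WW(\SREL)$ has the symplectic manifolds as objects. It is generated by symbols $[f]$, one for each canonical relation, subject to the relations that $[1_X]$ is an identity and that $[f][g]=[fg]$ for congenial pairs. We write $[f_1,\dots,f_r]$ for $[f_1]\cdots[f_r]$. Only this presentation will be used, and not the general theory of selective categories.

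For $X\xleftarrow{f}Y$, let $\gamma_f$ be the same submanifold regarded as a relation $X\times\Yb\leftarrow\one$. Let $\epsilon_Y$ be the diagonal regarded as a relation $\one\leftarrow\Yb\times Y$. The following facts are direct consequences of the definition; the third is the factorization used in~\cite{Wnote}.
\begin{enumerate}\itemsep=0pt
\item[(a)] If $(f,g)$ is congenial, so is $(f\times1_W,g\times1_W)$. Hence $h\times1_W$ is defined for every WW-morphism $h$.
\item[(b)] The pairs $(f\times1,1\times g)$ and $(1\times g,f\times1)$ are congenial, with composition $f\times g$.
\item[(c)] The pair $(1_X\times\epsilon_Y,\gamma_f\times1_Y)$ is congenial, with composition $f$.
\item[(d)] A pair is congenial if one of its entries is the graph of a symplectomorphism.
\end{enumerate}

As in~\cite{LW}, we can reduce to morphisms whose source is a point.

\begin{Lemma}\label{lem-graph}
Every WW-morphism $X\leftarrow Y$ has the form $\hat h=[1_X\times\epsilon_Y](h\times1_Y)$ for some WW-morphism $h\colon X\times\Yb\leftarrow\one$.
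\end{Lemma}

\begin{proof}
Given a WW-morphism $f$, put $h=(f\times1_{\Yb})[\gamma_{1_Y}]$. Applying (b) to each letter of $f$ gives $[1_X\times\epsilon_Y](f\times1_{\Yb\times Y})=f\,[1_Y\times\epsilon_Y]$. Hence $\hat h=f\,[1_Y\times\epsilon_Y,\gamma_{1_Y}\times1_Y]=f$ by (c).
\end{proof}

From now on $(P,\omega)$ is a symplectic manifold of dimension $2n$. On $T^*\R^N$ we use coordinates $(q,p)$ and the form $dp\wedge dq=\sum dp_i\wedge dq_i$. Hamilton's equations are $\dot q=\partial_pH$, $\dot p=-\partial_qH$.

\begin{Definition}
A \emph{model} over $P$ consists of a symplectic manifold $Q$, a closed Lagrangian submanifold $L\subseteq Q$, a closed submanifold $C\subseteq Q$, and a submersion $\rho\colon C\to P$ whose graph is a canonical relation $P\leftarrow Q$. It \emph{represents} the morphism $[\rho,L]\colon P\leftarrow\one$, and its \emph{trajectory set} is $C\cap L$. The model is \emph{standard} if $Q$ is open in some $P\times T^*\R^N$, $C=Q\cap\{p=0\}$, and $\rho$ is the projection.

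A model may be restricted to any open subset of $Q$. An \emph{isomorphism of germs} between two models is a symplectomorphism between their restrictions to neighborhoods of the trajectory sets which carries $L$ onto $L'$, and $C$ onto $C'$ over $P$.
\end{Definition}

Since canonical relations must be closed, it is not evident that one may discard the part of $Q$ which is far from the trajectories. This can be done in two steps.

\begin{Lemma}\label{lem-local}
Restricting a model to an open neighborhood $U$ of $C\cap L$ does not change the morphism which it represents. Hence models with isomorphic germs represent the same morphism.
\end{Lemma}

\begin{proof}
The graph $\iota\colon Q\leftarrow U$ of the inclusion is closed in $Q\times U$, so it is a canonical relation. Any composition with $\iota$ or $\iota^t$ is transversal and embedded, and only closedness is in question. Let $\rho_U$ be the restriction of $\rho$ to $C\cap U$. The pairs $(\rho,\iota)$ and $(\iota^t,L)$ are congenial, with compositions $\rho_U$ and $L\cap U$.

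If $L\subseteq U$, then $(\iota,L)$ is also congenial, so $[\rho,L]=[\rho,\iota,L]=[\rho_U,L]$. If $C\subseteq U$, then $(\rho_U,\iota^t)$ is congenial with composition $\rho$, so $[\rho,L]=[\rho_U,\iota^t,L]=[\rho_U,L\cap U]$.

In general, the open set $U_1=Q\setminus(C\setminus U)$ contains $L$ and $U$, and $C\cap U_1\subseteq U$. Apply the first case to $U_1\subseteq Q$ and the second to $U\subseteq U_1$. The last assertion follows from (d).
\end{proof}

Let $B$ be a closed submanifold of $\R^N$. Put $A=P\times(T^*\R^N)|_B$, and let $\kappa\colon A\to P\times T^*B$ be restriction of covectors.

\begin{Lemma}\label{lem-embed}
Consider a model in which $Q$ is open in $P\times T^*B$, $C=Q\cap(P\times B)$, and $\rho$ is the projection. Then $\kappa^{-1}(L)$ defines a standard model, in an open subset of $P\times T^*\R^N$, which represents the same morphism.
\end{Lemma}

\begin{proof}
Let $\tilde Q$ be the complement of the closed set $A\setminus\kappa^{-1}(Q)$, and let $\tilde\rho$ be the projection to $P$ from $\tilde Q\cap\{p=0\}$. The set $j=\{(a,\kappa(a))\mid a\in\kappa^{-1}(Q)\}$ is a canonical relation $\tilde Q\leftarrow Q$. Since $\kappa$ is a submersion, $(j,L)$ is congenial with composition $\kappa^{-1}(L)$. Since $\{p=0\}$ is transversal to $A$ and meets it in $P\times B$, the pair $(\tilde\rho,j)$ is congenial with composition $\rho$. Thus $[\rho,L]=[\tilde\rho,j,L]=[\tilde\rho,\kappa^{-1}(L)]$.
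\end{proof}

In particular, taking $B=\R^N\subseteq\R^{N+k}$, we see that a standard model represents the same morphism as its \emph{stabilization} $L\times T^*_0\R^k\subseteq Q\times T^*\R^k$.

The next result is a variant of Weinstein's two-term representation~\cite{Wnote}.

\begin{Proposition}\label{prop-standard}
Every WW-morphism $P\leftarrow\one$ is represented by a standard model.
\end{Proposition}

\begin{proof}
We first show, by induction on the length of a word, that the morphism has the form $[1_P\times B^t,L]$, with closed Lagrangian submanifolds $B\subseteq W$ and $L\subseteq P\times W$ for some symplectic manifold $W$. For words of length one, take $W=\one$. For a relation $P\xleftarrow{g}Y$, facts (a)--(c) give
\begin{align*}
[g,\,1_Y\times B^t,\,L]&=[1_P\times B^t,\,g\times1_W,\,L]\\
&=[1_P\times B^t,\,1_P\times\epsilon_Y\times1_W,\,\gamma_g\times1_{Y\times W},\,L]\\
&=[1_P\times(\epsilon_Y\times B^t),\,\gamma_g\times L],
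\end{align*}
which completes the induction.

We now have a model with $Q=P\times W$ and $C=P\times B$. By the Lagrangian neighborhood theorem~\cite{Wnbhd} and Lemma~\ref{lem-local}, we may replace $W$ by a neighborhood of the zero section in $T^*B$. Embed $B$ as a closed submanifold of some $\R^N$ and apply Lemma~\ref{lem-embed}.
\end{proof}

\section{Spans with action}

An \emph{ideal} $I$ on a manifold will mean a locally finitely generated sheaf of ideals of smooth functions. Let $Z$ be its zero set. Functions, forms, and maps need only be defined near $Z$, and statements such as $u\in I^2$, $\alpha\in I\Omega^1$, or $\alpha\in d(I^2)$ refer to the germs at each point of $Z$. For a submanifold $S$, we write $I_S$ for its vanishing ideal, $I|_S$ for the ideal of restrictions to $S$ of elements of $I$, and $\alpha|_S$ for the pullback of a form. Thus $\alpha\in I_S\Omega^1$ means that $\alpha$ vanishes at the points of $S$, which is stronger than $\alpha|_S=0$. Ideals pulled back to a product or fibre product keep their names.

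The following elementary fact explains the appearance of the square of the ideal.

\begin{Lemma}\label{lem-square}
Let $S$ be a submanifold and $K$ an ideal containing $I_S$. If $\alpha\in K\Omega^1$ is closed and $\alpha|_S\in d\big((K|_S)^2\big)$, then $\alpha\in d(K^2)$.
\end{Lemma}

\begin{proof}
Take local coordinates $(s,y)$ with $S=\{y=0\}$. If $u\in K$, then the function $u(s,0)$ lies in $K$ too, because it differs from $u$ by an element of $I_S$. We may therefore choose a local primitive $h$ of $\alpha$ with $h(s,0)\in K^2$. By Taylor's formula,
\[
h\equiv h(s,0)+\sum_i y_i\,(\partial_{y_i}h)(s,0)\pmod{I_S^2}.
\]
Both $y_i$ and $(\partial_{y_i}h)(s,0)$ belong to $K$, so $h\in K^2$.
\end{proof}

\begin{Definition}
A \emph{span} over $P$ is a quadruple $\cZ=(E,\pi,I,\theta)$, where $\pi\colon E\to P$ is a submersion, $I$ is an ideal on $E$ with zero set $Z$, and the \emph{action form} $\theta\in I\Omega^1$ satisfies $d\theta=\pi^*\omega$.

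A \emph{map} of spans $\cZ\to\cZ'$ is a smooth map $\Phi$ from a neighborhood of $Z$ to $E'$ such that
\[
\pi'\Phi=\pi,\qquad \Phi(Z)\subseteq Z',\qquad \Phi^*I'\subseteq I,\qquad \Phi^*\theta'-\theta\in d(I^2).
\]
Two smooth maps $\Phi,\Psi$ into $E'$ are \emph{congruent} if $u\circ\Phi-u\circ\Psi\in I$ for every smooth function $u$ on $E'$. An \emph{isomorphism} is a map of spans which has an inverse up to congruence.
\end{Definition}

By Hadamard's lemma, congruence can be tested on local coordinates. It is compatible with composition of maps of spans. One should think of $E$ as a presentation of the singular space $(Z,C^\infty_E/I)$; isomorphic spans may have ambient manifolds of different dimensions.

An isomorphism restricts to a homeomorphism of the zero sets. It also induces isomorphisms, commuting with $d\pi$, of the \emph{Zariski tangent spaces}
\[
T_z\cZ=\{v\in T_zE\mid du(v)=0\text{ for all }u\in I\}.
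\]
If $Z_1$ is open in $Z$, we denote by $\cZ|_{Z_1}$ the span obtained by deleting $Z\setminus Z_1$ from $E$.

\begin{Lemma}\label{lem-spans}
Let $\cZ$ and $\cZ'$ be spans over $P$.
\begin{enumerate}\itemsep=0pt
\item[$(1)$] A smooth map over $P$ which is congruent to a map of spans is itself a map of spans.
\item[$(2)$] Let $S\subseteq E$ be a submanifold containing $Z$ such that $I_S\subseteq I$ and $\pi|_S$ is a submersion. Then the inclusion $(S,\pi|_S,I|_S,\theta|_S)\to\cZ$ is an isomorphism.
\item[$(3)$] If $\{Z_i\}$ is an open cover of $Z$ and the maps $\Phi_i\colon\cZ|_{Z_i}\to\cZ'$ are congruent on overlaps, there is a map $\cZ\to\cZ'$ which is congruent to $\Phi_i$ on each $Z_i$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(1) Let $\Psi$ be congruent to the map of spans $\Phi$. Clearly $\Psi=\Phi$ on $Z$ and $\Psi^*I'\subseteq I$. On $E'\times_PE'$, let $K$ be the sum of $\pr_1^*I'$ and the ideal of the diagonal. It contains $\pr_2^*I'$. The form $\pr_1^*\theta'-\pr_2^*\theta'$ is closed, lies in $K\Omega^1$, and pulls back to zero on the diagonal. By Lemma~\ref{lem-square} it lies in $d(K^2)$. Since $(\Phi,\Psi)^*K\subseteq I$, we get $\Phi^*\theta'-\Psi^*\theta'\in d(I^2)$.

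(2) Let $i$ be the inclusion. Taking tubular neighborhoods in the fibres of $\pi$, by means of a Riemannian metric on the fibres, gives a retraction $r$ over $P$ of a neighborhood of $S$ onto $S$. The map $ir$ is congruent to the identity because $I_S\subseteq I$. By (1) it is a map of spans, which says precisely that $r$ is one. Thus $r$ is inverse to $i$.

(3) Choose an embedding $e\colon E'\to\R^k$. Then $(\pi',e)$ embeds $E'$ in $P\times\R^k$, and as above there is a retraction $r$ over $P$ onto the image. We may take $\Phi_i$ to be defined on an open set $U_i$ with $U_i\cap Z=Z_i$. For a partition of unity $\{\chi_i\}$ on $\bigcup U_i$ subordinate to these sets, the map $r(\pi,\sum\chi_i\,e\circ\Phi_i)$ is defined near $Z$ and is congruent to each $\Phi_i$ on $Z_i$. It is a map of spans by (1).
\end{proof}

A span \emph{to $X$ from $Y$} is a span over $X\times\Yb$. Given such a span $\cZ$ and a span $\cZ'$ to $Y$ from $W$, we define their \emph{composition} by
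\begin{equation}\label{eq-comp}
\cZ\cZ'=(E\times_YE',\ \pi'',\ I+I',\ \theta+\theta'),
\end{equation}
where $\pi''$ is the evident map to $X\times W$. The fibre product is a manifold and $\pi''$ is a submersion because $\pi$ and $\pi'$ are submersions. The two copies of $\omega_Y$ cancel in $d(\theta+\theta')$, so~\eqref{eq-comp} is a span. Composition is associative up to isomorphism. It respects isomorphisms, since fibre products of maps of spans are maps of spans, and fibre products of congruent maps are congruent.

\section{The trajectory functor}

Near a Lagrangian submanifold $L$, the symplectic form has a primitive $\lambda_L\in I_L\Omega^1$, for instance the Liouville form of a Lagrangian neighborhood. By Lemma~\ref{lem-square} with $K=I_L$, it is unique modulo $d(I_L^2)$. A canonical relation $X\xleftarrow{f}Y$ therefore determines, up to isomorphism, a span
\[
\cT(f)=(X\times Y,\ \mathrm{id},\ I_f,\ \lambda_f).
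\]
The span $\cT(1_X)$ is an identity for composition: apply Lemma~\ref{lem-spans}(2) to the submanifold on which the two $X$ coordinates agree. Isomorphism classes of spans thus form a category. The product $\cT(f_1)\cdots\cT(f_r)$ is the space of trajectories with its ideal and action form, as described in the introduction.

\begin{Proposition}\label{prop-functor}
The assignment $f\mapsto\cT(f)$ extends to a functor $\cT$ from $\WW(\SREL)$ to the category of isomorphism classes of spans. For $h\colon X\times\Yb\leftarrow\one$, the spans $\cT(\hat h)$ and $\cT(h)$ over $X\times\Yb$ are isomorphic.
\end{Proposition}

\begin{proof}
Let $X\xleftarrow{f}Y\xleftarrow{g}W$ be congenial. By transversality, $I_f+I_g$ is the vanishing ideal of the submanifold $f\times_Yg\subseteq X\times Y\times W$. This submanifold is the graph of a smooth map $fg\to Y$. Extend the map to a neighborhood of $fg$ in $X\times W$, and let $S$ be the graph of the extension. By Lemma~\ref{lem-spans}(2), $\cT(f)\cT(g)$ is isomorphic to its restriction to $S$. Identifying $S$ with an open subset of $X\times W$, this restriction has ideal $I_{fg}$, and its action form is a possible choice of $\lambda_{fg}$. Hence $\cT(f)\cT(g)\cong\cT(fg)$, and the functor is well defined.

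Now let $h$ be a word with intermediate objects $W_1,\dots,W_m$. The ambient manifold of $\cT(\hat h)$ is
\[
X\times(X\times Y\times Y)\times(W_1\times Y)\times\dots\times(W_m\times Y)\times Y.
\]
Apply Lemma~\ref{lem-spans}(2) to the submanifold on which the two $X$ coordinates agree and all the $Y$ coordinates agree. The ideals and primitives attached to the diagonals restrict to zero there, and what remains is $\cT(h)$.
\end{proof}

For a model, Lemma~\ref{lem-spans}(2) applied to the graph of $\rho$ shows that $\cT([\rho,L])$ is isomorphic to
\begin{equation}\label{eq-modelspan}
(C,\ \rho,\ I_L|_C,\ \lambda_L|_C),
\end{equation}
which we call \emph{the span of the model}. An isomorphism of germs of models restricts on $C$ to an isomorphism of their spans. The stabilization of a standard model by $T^*\R^k$, with coordinates $(q',p')$, has primitive $\lambda_L-q'dp'$. Its span is therefore $(C\times\R^k,\rho,I_L|_C+(q'),\lambda_L|_C)$, and we identify this with~\eqref{eq-modelspan} by the inclusion and the projection.

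\begin{Example}\label{ex-family}
Let $(\xi,\zeta)$ be Darboux coordinates on an open set $U\subseteq P$, with $\omega=d\zeta\wedge d\xi$. Let $F(\xi,q)$, $q\in\R^N$, be any smooth function, and let $E$ be an open subset of $U\times\R^N$ on which it is defined. The equations $\zeta=\partial_\xi F$, $p=\partial_qF$ define a standard model in $E\times\R^N$. Its span is
\[
\cZ_F=\big(E,\ \pr_P,\ (\zeta-\partial_\xi F,\ \partial_qF),\ \zeta\,d\xi-dF\big).
\]
We call $F$ a \emph{generating family}, although no nondegeneracy is assumed. Note that the ideal of $\cZ_F$ is generated by the coefficients of its action form.
\end{Example}

\begin{Definition}
A span $\cZ$ is \emph{critical} if every point of $Z$ has an open neighborhood $Z_1\subseteq Z$ for which $\cZ|_{Z_1}$ is isomorphic to the span of a generating family.
\end{Definition}

To put a standard model in this form we need a little linear algebra.

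\begin{Lemma}\label{lem-linear}
Let $V$ be a symplectic vector space, and let $\ell_0,\ell_1$ be Lagrangian subspaces of $V\oplus T^*\R^N$. There are a Lagrangian subspace $\Lambda\subseteq V$ and a symmetric matrix $B_0$ such that $\Lambda\oplus\{q+B_0p=0\}$ is transversal to both $\ell_0$ and $\ell_1$.
\end{Lemma}

\begin{proof}
The Lagrangian subspaces which meet a given isotropic subspace trivially form a dense open set. Choose a Lagrangian $D\subseteq T^*\R^N$ which meets $\{p=0\}$ and both subspaces $\ell_i\cap T^*\R^N$ trivially. The first condition says that $D=\{q+B_0p=0\}$ with $B_0$ symmetric. The projections to $V$ of the spaces $\ell_i\cap(V\oplus D)$ are isotropic, and we choose $\Lambda$ to meet both trivially. If $(v,w)\in\ell_i\cap(\Lambda\oplus D)$, then $v=0$ by the choice of $\Lambda$, and $w=0$ by the choice of $D$.
\end{proof}

The \emph{shear} $(q,p)\mapsto(q+B_0p,p)$ is symplectic and fixes $\{p=0\}$ pointwise. By the lemma, near any trajectory of a standard model we can apply a shear and choose Darboux coordinates on $P$ so that $L$ is the graph of the differential of a function $F(\xi,q)$. Together with Lemma~\ref{lem-graph} and Propositions~\ref{prop-standard} and~\ref{prop-functor}, this proves:

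\begin{Proposition}\label{prop-critical}
The span of every WW-morphism is critical.
\end{Proposition}

\section{Uniqueness of models}

We first compare two Lagrangian submanifolds which induce the same span on the same coisotropic submanifold. Their tangent spaces may be quite different, and the dimension of their intersection with $TC$ may jump from point to point.

\begin{Proposition}\label{prop-rigid}
Let $L_0$ and $L_1$ be standard models in the same open set $Q\subseteq P\times T^*\R^N$, with the same trajectory set $Z$. Suppose that
\[
I_{L_0}|_C=I_{L_1}|_C=:I\qquad\text{and}\qquad(\lambda_{L_0}-\lambda_{L_1})|_C\in d(I^2).
\]
Then there is an isomorphism of germs from $L_0$ to $L_1$ which fixes $C$ pointwise.
\end{Proposition}

\begin{proof}
We shrink $Q$ around $Z$ whenever necessary. Put $K=I_C+I_{L_0}=I_C+I_{L_1}$ and $J=K|_{L_0}$. Thus $J$ is generated by the restrictions of $p_1,\dots,p_N$ to $L_0$. By Lemma~\ref{lem-square} with $S=C$,
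\begin{equation}\label{eq-lambda}
\lambda_{L_0}-\lambda_{L_1}\in d(K^2),
\end{equation}
and this holds for any choice of the two primitives.

We will move $L_0$ by two Hamiltonian flows whose Hamiltonians lie in $I_C^2$. Such a flow fixes $C$ pointwise, so it is defined up to time one near $Z$, and it preserves the hypotheses.

\medskip\noindent
\emph{Step 1: an affine condition.} We claim that there is a symmetric matrix $B$ of functions on $L_0$, defined near $Z$, such that
\begin{equation}\label{eq-affine}
\big(u+(Bp)\cdot\partial_qu\big)\big|_{L_0}\in J^2\qquad\text{for all }u\in I_{L_1}.
\end{equation}
This condition is local and affine in $B$, so local solutions can be combined by a partition of unity. It is enough to check it on generators of $I_{L_1}$, since $I_{L_1}|_{L_0}\subseteq J$.

Fix $z\in Z$. A shear changes neither $p$ nor the vector fields $\partial_{q_i}$, so it does not affect~\eqref{eq-affine}. By Lemma~\ref{lem-linear} we may assume that, near $z$,
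\[
L_i=\{(\zeta,p)=\partial_wF_i(w)\},\qquad w=(\xi,q),\quad i=0,1.
\]
We use $w$ as a coordinate on $L_0$, and for the rest of this step $p$ stands for $\partial_qF_0$. A function of $w$ lies in $K$ if and only if its restriction to $L_i$ lies in $K|_{L_i}$. Consequently
\[
J=(\partial_qF_0)=(\partial_qF_1).
\]
Take $\lambda_{L_i}=\zeta\,d\xi+\sum p_jdq_j-dF_i$ on the ambient space. Restricting~\eqref{eq-lambda} to $L_0$ and adjusting a constant, we obtain
\[
F_1=F_0+\tfrac12\,p^Ta\,p
\]
for a symmetric matrix $a$ of functions of $w$. Let $G=\partial_w\partial_qF_0$, a matrix of size $(n+N)\times N$, and let $H=\partial_q^2F_0$ be its lower square block. Differentiation gives
\begin{equation}\label{eq-derivs}
\partial_wF_1\equiv\partial_wF_0+Gap\pmod{J^2},\qquad
\partial_w\partial_qF_1\equiv G(1+aH)\pmod J.
\end{equation}

The matrix $1+aH$ is invertible at $z$. Indeed, the differentials at $z$ of $\partial_qF_0$ and $\partial_qF_1$ are $G^T$ and $(1+Ha)G^T$. They have the same kernel, because the two systems of functions generate the same ideal. Hence $1+Ha$ is injective on the image of $G^T$, which contains the image of $H$. A vector $v$ killed by $1+Ha$ equals $-Hav$, so it lies in that image and must vanish. Thus $1+Ha$ and its transpose $1+aH$ are invertible near $z$.

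Put $B=-(1+aH)^{-1}a=-a(1+Ha)^{-1}$, which is symmetric. For the components $u$ of the equation of $L_1$, the left side of~\eqref{eq-affine} is, by~\eqref{eq-derivs}, congruent modulo $J^2$ to
\[
-Gap-G(1+aH)Bp=0.
\]
This proves the claim.

\medskip\noindent
\emph{Step 2: the first flow.} Extend $B$ to a symmetric matrix of functions near $Z$ in $Q$. Let $V$ be the Hamiltonian vector field of $\frac12p^TBp$, and let $\psi_t$ be its flow. For any function $u$ we have $Vu\equiv(Bp)\cdot\partial_qu$ modulo $I_C^2$. In particular $Vu\in I_C$ and $V(I_C)\subseteq I_C^2$, so $V^2u\in I_C^2$. The ideal $I_C^2$ consists of the functions vanishing to second order on $C$, and it is preserved by $\psi_t$. Therefore
\[
u\circ\psi_1=u+Vu+\int_0^1(1-t)\,(V^2u)\circ\psi_t\,dt\equiv u+(Bp)\cdot\partial_qu\pmod{I_C^2}.
\]
By~\eqref{eq-affine}, after replacing $L_0$ by $\psi_1(L_0)$ we may assume that
\begin{equation}\label{eq-tangent}
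I_{L_1}|_{L_0}\subseteq J^2.
\end{equation}

\medskip\noindent
\emph{Step 3: the second flow.} Identify a neighborhood of $L_0$ with a neighborhood of the zero section in $T^*L_0$, with projection $\pr$. By~\eqref{eq-tangent}, $L_0$ and $L_1$ are tangent at every point of $Z$. Near $Z$, then, $L_1$ is the graph of a closed $1$-form $\alpha$, and~\eqref{eq-tangent} says that $\alpha\in J^2\Omega^1$.

Take $\lambda_{L_0}$ to be the Liouville form and $\lambda_{L_1}=\lambda_{L_0}-\pr^*\alpha$. By~\eqref{eq-lambda}, $\alpha$ has local primitives in $J^2$. These vanish on $Z$, so their germs at each point of $Z$ are unique, and they combine to a primitive $h\in J^2$ on a neighborhood of $Z$ in $L_0$. Using a partition of unity, write $h=p^Tb\,p$ with a symmetric matrix $b$, and $\alpha=\sum p_ip_j\beta_{ij}$ with $1$-forms $\beta_{ij}$.

For $0\le t\le1$, let $e_t\colon L_0\to T^*L_0$ be the section $t\alpha$, and let $L_t$ be its image. Integrating $dp$ along the segment from $e_0$ to $e_t$ and using the expression for $\alpha$, we find
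\[
p\circ e_t=(1+A_t)\,(p\circ e_0),
\]
where $A_t$ is smooth in all variables and vanishes on $Z$. The matrices $1+A_t$ are invertible on a common neighborhood of $Z$. Define
\[
b_t=\big((1+A_t)^{-1}\big)^T\,b\,(1+A_t)^{-1},\qquad H_t=-p^T(b_t\circ\pr)\,p\ \in I_C^2.
\]
Then $H_t\circ e_t=-h$, so $H_t$ agrees on $L_t$ with $-h\circ\pr$. The flow of the latter Hamiltonian is translation by $t\alpha$, which carries $L_0$ to $L_t$. Two Hamiltonians which agree on a Lagrangian submanifold have vector fields whose difference is tangent to it. Hence the flow of $H_t$ also carries $L_0$ into $L_t$ near $Z$. Its time-one map, restricted to a sufficiently small neighborhood of $Z$, is the required isomorphism of germs.
\end{proof}

An abstract isomorphism of spans can be reduced to this situation by stabilizing.

\begin{Theorem}\label{thm-unique}
Consider standard models in $P\times T^*\R^N$ and $P\times T^*\R^{N'}$, and let $\Phi$ be an isomorphism between their spans. Then their stabilizations in $P\times T^*\R^{N+N'}$ admit an isomorphism of germs whose induced map of spans is congruent to $\Phi$.
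\end{Theorem}

\begin{proof}
Denote the ideals of the two spans by $I$ and $I'$. Write $\Phi(x,q)=(x,g(x,q))$, where $x\in P$, and write an inverse as $(x,q')\mapsto(x,g'(x,q'))$. Order the variables so that both stabilizations lie in $P\times T^*\R^N\times T^*\R^{N'}$, and let $C=\{p=p'=0\}$. Their ideals on $C$ are $I+(q')$ and $I'+(q)$.

Let $\sigma$ and $\sigma'$ be the time-one flows of the Hamiltonians $p'\cdot g(x,q)$ and $p\cdot g'(x,q')$. They preserve $C$ and act on it by
\[
\sigma(x,q,q')=(x,\,q,\,q'+g(x,q)),\qquad\sigma'(x,q,q')=(x,\,q+g'(x,q'),\,q').
\]
They are defined near the respective trajectory sets, and they carry the two stabilizations to standard models $L_0$ and $L_1$ whose ideals on $C$ are
\[
I+(q'-g)\qquad\text{and}\qquad I'+(q-g').
\]
Both zero sets are the graph of the homeomorphism induced by $\Phi$.

These two ideals are equal. Modulo the first, a function $u(x,q')\in I'$ is congruent to $u(x,g(x,q))\in I$, and $q-g'(x,q')$ is congruent to $q-g'(x,g(x,q))$, whose components lie in $I$. The reverse inclusion is symmetric.

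The map from the span of $L_0$ to that of $L_1$ which corresponds to $\Phi$ is
\[
(x,q,q')\longmapsto\big(x,\ g'(x,g(x,q)),\ g(x,q)\big).
\]
It is congruent to the identity of $C$. By Lemma~\ref{lem-spans}(1) the identity is a map of spans, so the hypotheses of Proposition~\ref{prop-rigid} hold on a common neighborhood of the trajectory set. If $\psi$ is the resulting isomorphism of germs, then $(\sigma')^{-1}\psi\sigma$ has the required properties.
\end{proof}

\section{Gluing and classification}

Since Theorem~\ref{thm-unique} lifts a prescribed isomorphism along the whole trajectory set, we can glue models two at a time, and no cocycle condition arises. Let us call a span \emph{realizable} if it is isomorphic to the span of a model. By Propositions~\ref{prop-standard} and~\ref{prop-functor}, the model may then be chosen to be standard.

\begin{Lemma}\label{lem-glue}
Let $\cZ$ be a span, and let $Z=Z_1\cup Z_2$ with $Z_1$ and $Z_2$ open. If $\cZ|_{Z_1}$ and $\cZ|_{Z_2}$ are realizable, so is $\cZ$.
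\end{Lemma}

\begin{proof}
Choose standard models on $Q_1$ and $Q_2$, and isomorphisms $\Phi_i$ from their spans to $\cZ|_{Z_i}$. We use $\Phi_i$ to regard $Z_i$ as a closed subset of $Q_i$. Apply Theorem~\ref{thm-unique} to the restrictions over $Z_{12}=Z_1\cap Z_2$. After stabilizing, we obtain open sets $V_i\subseteq Q_i$ with $V_i\cap Z_i=Z_{12}$, and an isomorphism of germs $\Theta\colon V_1\to V_2$ such that $\Phi_2\Theta$ is congruent to $\Phi_1$. Before gluing we must shrink the $Q_i$, so that the result will be Hausdorff.

Choose a continuous function $\chi\colon Z\to[0,1]$ equal to $0$ on $Z\setminus Z_2$ and to $1$ on $Z\setminus Z_1$. The set $A=\{\frac13\le\chi\le\frac23\}\subseteq Z_{12}$ is closed in both $Q_1$ and $Q_2$. Choose an open set $O'\supseteq A$ whose closure in $Q_2$ lies in $V_2$, and then an open set $O\supseteq A$ whose closure $D$ in $Q_1$ lies in $\Theta^{-1}(O')$. The set $\Theta(D)$ is closed in $Q_2$.

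By Tietze's theorem, extend $\chi|_{Z_1}$ to a continuous function $\chi_1$ on $Q_1$. Then extend $\chi|_{Z_2}$ and $\chi_1\Theta^{-1}|_{\Theta(D)}$, which agree on their common domain, to a continuous function $\chi_2$ on $Q_2$. Put
\[
Q_1'=\{\chi_1<\tfrac13\}\cup\big(O\cap\{\chi_1<\tfrac23\}\big),\qquad
Q_2'=\{\chi_2>\tfrac23\}\cup\big(\Theta(O)\cap\{\chi_2>\tfrac13\}\big).
\]
The map $\Theta$ identifies $Q_1'\cap\{\chi_1>\frac13\}$ with $Q_2'\cap\{\chi_2<\frac23\}$. Let $Q$ be the result of gluing along these open sets. The $\chi_i$ define a continuous function $\tilde\chi$ on $Q$, with $Q_1'=\{\tilde\chi<\frac23\}$ and $Q_2'=\{\tilde\chi>\frac13\}$. Any two points either lie in a common $Q_i'$ or have different values of $\tilde\chi$. Hence $Q$ is Hausdorff.

The symplectic forms, the closed submanifolds $C$ and $L$, and the maps $\rho$ all glue, giving a model on $Q$. Its trajectory set is $Z$, since $A\subseteq O$. The maps $\Phi_1$ and $\Phi_2$ are congruent on the overlap, and so are their inverses. By Lemma~\ref{lem-spans}(3) they combine to an isomorphism from the span of this model to $\cZ$.
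\end{proof}

\begin{Proposition}\label{prop-exist}
Every critical span is realizable.
\end{Proposition}

\begin{proof}
Let $\cZ=(E,\pi,I,\theta)$ be critical, and put $m=\dim E$. We first bound the size of the local models. Suppose that $\cZ$ is isomorphic near $z$ to $\cZ_F$, and let $k$ be the nullity of $\partial_q^2F$ at the corresponding point. A null vector $v$ gives the Zariski tangent vector $(\delta\xi,\delta\zeta,\delta q)=(0,(\partial_\xi\partial_qF)v,v)$, so $k\le\dim T_z\cZ\le m$.

By the Morse lemma with parameters, there is a local change of the variables $q$, depending on $\xi$, after which
\[
F=F_0(\xi,q')+\sum_j\pm(q_j'')^2,\qquad q'\in\R^k.
\]
This change induces an isomorphism of spans, since the ideal is generated by the coefficients of the action form. By Lemma~\ref{lem-spans}(2) with $S=\{q''=0\}$, the result is isomorphic to $\cZ_{F_0}$. Stabilizing, we see that $\cZ$ is realized near each point by a standard model with $N=m$.

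Every open cover of an $m$-manifold has an open refinement which is the union of $m+1$ countable families, each consisting of pairwise disjoint sets. (Take a sufficiently fine triangulation, and group the open stars of the barycentres according to the dimension of the simplex.) Thus $Z=Z_0\cup\dots\cup Z_m$, where each $Z_j$ is a countable disjoint union of open sets over which we have models of one fixed dimension. The disjoint union of these models realizes $\cZ|_{Z_j}$. Now apply Lemma~\ref{lem-glue} $m$ times.
\end{proof}

We can now describe the whole category.

\begin{Theorem}\label{thm-main}
For all symplectic manifolds $X$ and $Y$, the trajectory functor $\cT$ is a bijection from the set of morphisms $X\leftarrow Y$ in $\WW(\SREL)$ to the set of isomorphism classes of critical spans over $X\times\Yb$. Hence the isomorphism classes of critical spans form a category under the composition law~\eqref{eq-comp}, and this category is isomorphic to $\WW(\SREL)$.

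Moreover, two standard models represent the same morphism if and only if they have isomorphic germs after stabilization.
\end{Theorem}

\begin{proof}
If two standard models have isomorphic spans, then their germs are isomorphic after stabilization, by Theorem~\ref{thm-unique}. In that case they represent the same morphism, by Lemmas~\ref{lem-local} and~\ref{lem-embed}. If they represent the same morphism, their spans are isomorphic by Proposition~\ref{prop-functor}. The three conditions are therefore equivalent. This proves the last assertion, and with Proposition~\ref{prop-standard} it shows that $\cT$ is injective on morphisms $P\leftarrow\one$. By Propositions~\ref{prop-critical} and~\ref{prop-exist}, the image of these morphisms consists exactly of the critical spans over $P$.

Take $P=X\times\Yb$. Every morphism $X\leftarrow Y$ has the form $\hat h$, and $\cT(\hat h)\cong\cT(h)$. So the image of $\cT$ on these morphisms is again the set of critical spans. If $\cT(\hat h_1)\cong\cT(\hat h_2)$, then $h_1=h_2$, and hence $\hat h_1=\hat h_2$. The statement about composition holds because $\cT$ is a functor.
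\end{proof}

\begin{Remark}
Over a point, a critical span is a space locally isomorphic to the critical locus of a function $F$, with $dF$ remembered modulo $d(I^2)$. This is Joyce's notion of a d-critical locus~\cite{Joyce}, transferred to smooth manifolds. The theorem says that each of these spaces is globally the intersection of two Lagrangian submanifolds, and that the endomorphisms of $\one$ are their isomorphism classes. In algebraic geometry, by contrast, a d-critical locus need not determine its derived enhancement globally~\cite[Theorem~1.1 and Example~2.17]{Joyce}. Our proof depends on partitions of unity.
\end{Remark}

\section{Clean and singular intersections}

In this section, manifolds of trajectories may have components of different, but bounded, dimensions. Call a span \emph{clean} if $Z$ is a submanifold and $I=I_Z$. For the span of a word $(f_1,\dots,f_r)$, this means that $f_1\times\dots\times f_r$ meets the product of the intermediate diagonals cleanly.

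Cleanness is invariant under isomorphism. Indeed, suppose that $\cZ'$ is clean and that $\Phi\colon\cZ\to\cZ'$ has inverse $\Psi$. Then $\Psi$ embeds $Z'$ with image $Z$. If $u$ vanishes on $Z$, then $u\circ\Psi\in I'$, so $u\equiv u\circ\Psi\circ\Phi\equiv0$ modulo $I$. We may therefore speak of clean WW-morphisms.

\begin{Theorem}\label{thm-clean}
Let $P=X\times\Yb$ have dimension $2n$. The clean morphisms $X\leftarrow Y$ in $\WW(\SREL)$ correspond bijectively to the smooth maps $\pi\colon Z\to P$ of constant rank $n$ with $\pi^*\omega=0$, taken up to diffeomorphism of $Z$ over $P$.
\end{Theorem}

\begin{proof}
For a clean span, $\theta|_Z=0$, so $\omega$ pulls back to zero on $Z$. Conversely, any map $\pi\colon Z\to P$ with $\pi^*\omega=0$ comes from a clean span: embed $Z$ over $P$ as a closed submanifold of some $P\times\R^k$, and use the relative Poincar\'e lemma to find $\theta$.

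An isomorphism of clean spans restricts to a diffeomorphism $Z\to Z'$ over $P$. Conversely, such a diffeomorphism extends locally to maps $\Phi$ over $P$, because $\pi'$ is a submersion. The form $\Phi^*\theta'-\theta$ is closed and vanishes at the points of $Z$, so it lies in $d(I_Z^2)$ by Lemma~\ref{lem-square}. Any two extensions are congruent. By Lemma~\ref{lem-spans}(3), applied in both directions, the spans are isomorphic.

It remains to decide which clean spans are critical. For the span of a model, $d\pi(T_z\cZ)=d\rho(T_zL\cap T_zC)$ is the linear reduction of a Lagrangian subspace, so it has dimension $n$. Conversely, if $\pi$ has constant rank $n$ and $\pi^*\omega=0$, then locally $\pi$ is a projection $\Lambda\times\R^k\to\Lambda$ onto a Lagrangian submanifold. Choose Darboux coordinates with $\Lambda=\{\zeta=0\}$. The generating family $F=0$ with $k$ auxiliary variables has a clean span with the same projection, so our span is critical. Now apply Theorem~\ref{thm-main}.
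\end{proof}

\begin{Example}
A word of linear canonical relations is always clean. Its trajectories form a vector space which maps linearly onto the set-theoretic composition $L$, with a kernel whose dimension $k$ is the excess. The invariant of Theorem~\ref{thm-clean} is the projection $L\times\R^k\to L$, which determines and is determined by the pair $(L,k)$. Together with the linear classification in~\cite[Section~7]{LW}, this shows that the functor $\WW(\SLREL)\to\WW(\SREL)$ is faithful: nonlinear intermediate relations produce no new identifications between linear words.
\end{Example}

\begin{Example}
The clean endomorphisms of $\one$ are the diffeomorphism classes of manifolds, and their composition is Cartesian product. In particular, two transversal pairs of Lagrangian submanifolds define the same morphism if and only if they have the same number of intersection points. This answers the question about two-point intersections raised in~\cite{Wiso}.
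\end{Example}

Once the intersection is singular, the action form contains information which the ideal does not.

\begin{Example}\label{ex-moduli}
Let $F=x^2y^2+x^5+y^5$ on a disc $D\subseteq\R^2$ about the origin, small enough that the origin is the only critical point. For $c\ne0$, let $h_c\colon\one\leftarrow\one$ be represented by the zero section and the graph of $c\,dF$ in $T^*D$. Its span has ideal $I=(\partial_xF,\partial_yF)$, which is independent of $c$, and action form $-c\,dF$. We claim that the morphisms $h_c$ are pairwise distinct.

Suppose that $h_c=h_{c'}$, and put $\kappa=c/c'$. If $\mathfrak m$ is the ideal of the origin, then $I\subseteq\mathfrak m^3$. An isomorphism of the spans therefore gives a germ $\Phi$, fixing the origin, with
\[
F\circ\Phi\equiv\kappa F\pmod{\mathfrak m^6}.
\]
Comparing terms of degree four, and exchanging the two components of $\Phi$ if necessary, we find that its linear part is $(\alpha x,\beta y)$ with $\alpha^2\beta^2=\kappa$. The terms of degree five in $(x^2y^2)\circ\Phi$ are divisible by $xy$, so the coefficients of $x^5$ and $y^5$ give $\alpha^5=\beta^5=\kappa$. Thus $\alpha=\beta$ and $\alpha^4=\alpha^5$, whence $\kappa=1$.

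So the intersection, even with its scheme structure, does not determine the morphism, as was suggested in~\cite[Section~6]{LW}.
\end{Example}

\section{Derived Lagrangians}

Criticality was defined by local normal forms, but it can be recognized from a condition on a single linear map.

\begin{Proposition}\label{prop-criterion}
Let $\cZ$ be a span over $P$ with $\dim E=n+k$. Suppose that, near $z\in Z$, the ideal $I$ is generated by functions $s_1,\dots,s_k$ and $\theta=\sum s_j\tau_j$, where the $\tau_j$ are $1$-forms for which
\[
(d\pi,\tau,ds)\colon T_zE\longrightarrow T_{\pi(z)}P\oplus\R^k\oplus\R^k
\]
is injective. Then $\cZ$ is isomorphic near $z$ to the span of a generating family. Conversely, the span of every generating family has this form.
\end{Proposition}

\begin{proof}
For the converse, take $s=(\zeta-\partial_\xi F,-\partial_qF)$ and $\tau=(d\xi,dq)$.

For the direct statement, note that $\pi^*\omega=d\theta=\sum ds_j\wedge\tau_j$ at $z$. Hence the image of $(d\pi,\tau,-ds)$ is isotropic in $T_{\pi(z)}P\oplus T^*\R^k$, and by dimension it is Lagrangian. By Lemma~\ref{lem-linear}, there are Darboux coordinates $(\xi,\zeta)$ on $P$ and a constant symmetric matrix $B$ such that $(d\xi,\tau+B\,ds)$ is a coframe at $z$. Adding $\frac12d(s^TBs)$ to $\theta$ does not change the isomorphism class of the span, so we may assume that $B=0$.

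Choose functions $q_j$ with $dq_j=\tau_j$ at $z$. Then $(\xi,q)$ are coordinates on $E$, the function $\zeta\circ\pi$ is some $\varphi(\xi,q)$, and $\theta=\varphi\,d\xi-dF$ for a function $F(\xi,q)$. Evaluating $\theta$ on $\partial_{q_j}$ gives $-\partial_{q_j}F=\sum_is_i\,\tau_i(\partial_{q_j})$. The matrix $\tau_i(\partial_{q_j})$ is the identity at $z$, so $I=(\partial_qF)$ near $z$. Evaluating on $\partial_\xi$ gives $\varphi-\partial_\xi F\in I$. The map $(\pi,q)$ embeds $E$ as the submanifold $\{\zeta=\varphi\}$ of $P\times\R^k$, whose ideal is therefore contained in that of $\cZ_F$. The restriction of $\cZ_F$ to this submanifold is $\cZ$, and Lemma~\ref{lem-spans}(2) completes the proof.
\end{proof}

The condition in the proposition is equivalent to exactness of the self-dual sequence
\[
0\longrightarrow T_zE\longrightarrow T_{\pi(z)}P\oplus\R^k\oplus\R^k\longrightarrow T_z^*E\longrightarrow0.
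\]
This is the form taken, for the derived zero locus of $s$, by the nondegeneracy condition on Lagrangian structures in~\cite{PTVV}. We close with some questions which this comparison and Theorem~\ref{thm-main} suggest, and which are not answered here.

\begin{itemize}\itemsep=2pt
\item Is $\WW(\SREL)$ the homotopy category of a higher category of derived smooth Lagrangian correspondences, analogous to those in~\cite{AB,Haugseng}? In view of our theorem, the essential point would be to show that such a correspondence is determined up to equivalence by its critical span.

\item What happens if all the generating relations are required to be compact, as is usual in Floer theory? The trajectory functor is still an invariant. But Lemma~\ref{lem-local} uses noncompact relations, so our argument does not show that it is a complete one.

\item Is there a useful topology on the set of critical spans for which composition is continuous, and which extends the Sabot topology of~\cite{LW}? Example~\ref{ex-moduli} shows that it would have to accommodate continuous moduli, even for a single intersection point.
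\end{itemize}

\begin{thebibliography}{99}\itemsep=0pt

\bibitem{AB} L.~Amorim and O.~Ben-Bassat, Perversely categorified Lagrangian correspondences, arXiv:1601.01536.

\bibitem{BBJ} C.~Brav, V.~Bussi, and D.~Joyce, A Darboux theorem for derived schemes with shifted symplectic structure, \emph{J. Amer. Math. Soc.} \textbf{32} (2019), 399--443, arXiv:1305.6302.

\bibitem{GG} M.~Golubitsky and V.~Guillemin, Contact equivalence for Lagrangian manifolds, \emph{Adv. Math.} \textbf{15} (1975), 375--387.

\bibitem{Haugseng} R.~Haugseng, Iterated spans and classical topological field theories, arXiv:1409.0837.

\bibitem{Hormander} L.~H\"ormander, Fourier integral operators.~I, \emph{Acta Math.} \textbf{127} (1971), 79--183.

\bibitem{Joyce} D.~Joyce, A classical model for derived critical loci, \emph{J. Differential Geom.} \textbf{101} (2015), 289--367, arXiv:1304.4508.

\bibitem{LW} D.~Li-Bland and A.~Weinstein, Selective categories and linear canonical relations, \emph{SIGMA} \textbf{10} (2014), 100, arXiv:1401.7302.

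\bibitem{Offen} C.~Offen, Local intersections of Lagrangian manifolds correspond to catastrophe theory, arXiv:1811.10165.

\bibitem{PTVV} T.~Pantev, B.~To\"en, M.~Vaqui\'e, and G.~Vezzosi, Shifted symplectic structures, \emph{Publ. Math. Inst. Hautes \'Etudes Sci.} \textbf{117} (2013), 271--328.

\bibitem{Tougeron} J.-C.~Tougeron, Id\'eaux de fonctions diff\'erentiables.~I, \emph{Ann. Inst. Fourier} \textbf{18} (1968), 177--240.

\bibitem{WW} K.~Wehrheim and C.~T.~Woodward, Functoriality for Lagrangian correspondences in Floer theory, \emph{Quantum Topol.} \textbf{1} (2010), 129--170.

\bibitem{Wnbhd} A.~Weinstein, Symplectic manifolds and their Lagrangian submanifolds, \emph{Adv. Math.} \textbf{6} (1971), 329--346.

\bibitem{Wnote} A.~Weinstein, A note on the Wehrheim--Woodward category, \emph{J. Geom. Mech.} \textbf{3} (2011), 507--515, arXiv:1012.0105.

\bibitem{Wiso} A.~Weinstein, Categories of (co)isotropic linear relations, arXiv:1503.06240.

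\bibitem{WG} A.~Weinstein, The Wehrheim--Woodward category of linear canonical relations between $G$-spaces, arXiv:2408.06363.

\end{thebibliography}

\end{document}
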